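# Degenerations of projective space with Milnor number zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a normal degeneration of $\mathbb P^N$ with isolated singularities, all of Milnor number zero. We prove that $Y\simeq\mathbb P^N$ when $N$ is odd, with no restriction on the type of the singularities. Hence singular degenerations of this kind exist exactly in even dimensions. Odd-dimensional quadrics are rigid in the same sense.

## 1. Introduction

We work over $\mathbb C$. By a *degeneration* we mean a flat projective morphism $f:\mathscr Y\to(T,o)$ onto a germ of a smooth algebraic curve such that $Y=f^{-1}(o)$ is a normal variety and the other fibers $Y_t$ are smooth. Put $N=\dim Y$. An isolated singular point $P\in Y$ has a Milnor fiber $M_P\subset Y_t$, and its *Milnor number* is $\mu_P=b_N(M_P)$.

Smoothings of surface singularities with $\mu=0$ go back to Wahl [Wa], and they govern the degenerations of $\mathbb P^2$ with rational singularities. The log terminal degenerations of $\mathbb P^2$ form an infinite list indexed by Markov triples [Ma], [HP]. For rational singularities in general see [CU].

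Less is known in higher dimensions. Terminal degenerations of $\mathbb P^3$ are trivial [DeV], and log terminal and canonical degenerations are studied in [HöP] and [CLS]. For every $N\ge4$ there are singular terminal degenerations of $\mathbb P^N$ with isolated singularities [DLT, Th. 6.1].

We determine the dimensions in which the surface phenomenon persists, that is, in which $\mathbb P^N$ can acquire isolated singularities with $\mu=0$. No assumption is made on discrepancies, and the singularities need not be rational or Cohen–Macaulay.

**1.1. Theorem.** *Let $N\ge3$ be odd, and let $f$ be a degeneration whose general fiber is $\mathbb P^N$ or a smooth quadric $Q^N$. Suppose that $Y$ has at most isolated singularities and that one of the following holds:*

(1.1.1) *$\mu_P=0$ for every $P\in\operatorname{Sing}Y$;*

(1.1.2) *$b_{N+1}(Y)=1$;*

(1.1.3) *$Y$ is a rational homology manifold.*

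*Then $Y$ is smooth and isomorphic to the general fiber.*

The cone over a quadric (Example 4.3) gives the converse.

**1.2. Corollary.** *Let $N\ge2$. Then $\mathbb P^N$ has a singular degeneration with isolated singularities, all of Milnor number zero, if and only if $N$ is even.*

Theorem 1.1 follows from a statement that allows singular loci of any dimension. If the general fiber is a complete intersection, its hyperplane sections specialize to a linear system on $Y$ (see 2.1). Let $m$ be the dimension of the image of $Y$ under this system.

**1.3. Theorem.** *Let $f$ be a degeneration whose generic fiber is a complete intersection of dimension $N\ge3$ in a projective space. Suppose that $Y$ is smooth in codimension $n$, where $1\le n\le N$.*

(1.3.1) *If $n$ is odd, then $m\ge n$. This bound is sharp.*

(1.3.2) *If $n$ is even, $n<N$, and $b_{2N-n}(Y)=1$, then $m\ge n+1$.*

**1.4. Remark.** Mori [Mo] asked whether a smooth limit of hypersurfaces of prime degree and dimension at least three is a hypersurface; see [OS] for quintics and for septic threefolds. By (1.3.1), on any smooth limit of odd-dimensional hypersurfaces the limit linear system defines a generically finite map, whatever the degree. We do not answer Mori's question, nor do we classify the even-dimensional degenerations in Corollary 1.2.

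The proof separates the cases $m<N$ (Section 3) and $m=N$ (Section 4). The intersection-theoretic computation behind the first case is in the Appendix.

Using indivisibility of cohomology classes to control intersections of members of a linear system is a classical idea [KO], [Fj], and it was applied to limits of hypersurfaces in [OS]. Here we push the integral classes forward to the image of the linear system. If the image is not a linear space, two of these classes have an intersection number strictly between $0$ and $1$. The classes we use are basepoint free in the sense of Fulger and Lehmann [FL].

## 2. Preliminaries

**2.1. Set-up.** Let $f:\mathscr Y\to(T,o)$ be a degeneration whose generic fiber $Y_\eta$ is a complete intersection of dimension $N\ge3$ and degree $d$. We shrink $T$ freely. In Theorem 1.1 this situation is reached after a finite base change, which changes neither $Y$ nor the Milnor fibers.

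The variety $\mathscr Y$ is normal, and it is smooth along $Y_{\rm reg}$. Let $\mathscr L$ be the closure of a hyperplane section of $Y_\eta$. By the Grothendieck–Lefschetz theorem $\operatorname{Pic}Y_\eta=\mathbb Z\cdot\mathcal O(1)$. Since all fibers of $f$ are integral, an $f$-ample Cartier divisor is linearly equivalent to a positive multiple of $\mathscr L$. Thus $\mathscr L$ is $\mathbb Q$-Cartier and $f$-ample. Its restriction to $Y_{\rm reg}$ extends to an ample $\mathbb Q$-Cartier Weil divisor $L$ on $Y$, with $L^N=d$.

The stalk $(f_*\mathcal O(\mathscr L))_o$ is free of rank $h^0(Y_\eta,\mathcal O(1))$. An element of it vanishes on $Y_{\rm reg}$ exactly when it is divisible by a local parameter at $o$. Hence its image $V\subset H^0(Y,\mathcal O(L))$ satisfies
$$\dim V=h^0(Y_\eta,\mathcal O(1))\ge N+1. \tag{2.1.1}$$

**2.2.** Let $\varphi:Y\dashrightarrow\mathbb P^{\dim V-1}$ be the map given by $V$. Let $Z$ be the closure of its image, and put $m=\dim Z$. The variety $Z$ lies in no hyperplane, so $m\ge1$.

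Let $\Gamma$ be the normalization of the closure of the graph of $\varphi$. Denote by $A$ and $H$ the pull-backs to $\Gamma$ of $L$ and $\mathcal O_Z(1)$. Both are nef, and $A+H$ is ample because $\Gamma\to Y\times Z$ is finite.

**2.3. Lemma.** *One has $0\le H^k\cdot A^{N-k}\le d$ for $0\le k\le N$. If $H^N=d$, then $\varphi$ is a finite morphism.*

*Proof.* Let $D\in|V|$, and let $D'$ be the pull-back to $\Gamma$ of the corresponding hyperplane. Write the pull-back of $D$ as $D'+F$. The $\mathbb Q$-divisor $F$ does not depend on $D$. It is effective because $D'$ moves in a free linear system. Therefore
$$H^k\cdot A^{N-k}-H^{k+1}\cdot A^{N-k-1}=F\cdot H^k\cdot A^{N-k-1}\ge0,$$
which gives the first assertion.

If $H^N=d$, all these differences vanish. Then $F\cdot(A+H)^{N-1}=0$, so $F=0$ and $A\equiv H$ is ample. Consequently both $\Gamma\to Y$ and $\Gamma\to Z$ are finite. The first map is birational and $Y$ is normal, so it is an isomorphism. $\square$

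**2.4. Definition.** An integer $k$ with $0\le k\le N$ is *admissible* if the class $\frac1d L^{N-k}\in H^{2N-2k}(Y,\mathbb Q)$ lies in the image of $H^{2N-2k}(Y,\mathbb Z)$.

**2.5. Lemma.** *Let $N\ge3$ be odd, let $Y_t$ be $\mathbb P^N$ or $Q^N$, and let $Y$ have at most isolated singularities. Then*
$$b_{N+1}(Y)=1+\sum_P\mu_P.$$
*If $Y$ is a rational homology manifold, then $b_{N+1}(Y)=1$.*

*Proof.* We use rational coefficients. The space $Y$ is obtained from $Y_t$ by collapsing each Milnor fiber to a point. So for $i\ge1$ there is an exact sequence
$$H^i(Y_t)\to\bigoplus_P H^i(M_P)\to H^{i+1}(Y)\to H^{i+1}(Y_t)\to\bigoplus_P H^{i+1}(M_P). \tag{2.5.1}$$
The interior of $M_P$ is Stein, so $M_P$ has the homotopy type of a complex of dimension at most $N$. Also $H^N(Y_t)=0$ and $H^{N\pm1}(Y_t)=\mathbb Q$. Taking $i=N$ gives the formula.

Now let $Y$ be a rational homology manifold, so that each $\partial M_P$ is a rational homology sphere. We have $H^{N-2}(M_P,\partial M_P)\simeq H_{N+2}(M_P)=0$, and hence $H^{N-2}(M_P)=0$. By (2.5.1) with $i=N-2$ we get $b_{N-1}(Y)\le1$. Poincaré duality gives $b_{N+1}(Y)\le1$, and equality holds by the formula just proved. $\square$

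## 3. Case $m<N$

In this section we prove Theorem 1.3. We show that small values of $k$ are admissible, so that Proposition 5.2 applies when $m$ is small.

**3.1. Lemma.** *In the notation of 2.1, let $Y$ be smooth in codimension $n$, where $1\le n\le N$.*

(i) *Every $k\ge0$ with $2k<n$ is admissible.*

(ii) *If $2k=n$ and $b_{2N-n}(Y)=1$, then $k$ is admissible.*

*Proof.* Choose $q$ so that $q\mathscr L$ is an $f$-very ample Cartier divisor and all sections of $\mathcal O_Y(qL)$ lift to $\mathscr Y$. Let $i:X\hookrightarrow Y$ be the intersection of $N-n$ general members of $|qL|$. Since $\dim\operatorname{Sing}Y<N-n$, it is a smooth $n$-fold contained in $Y_{\rm reg}$.

Lifting the equations of $X$, we obtain a smooth projective family over $T$ along which $\mathscr L$ is Cartier. Thus $X$ is diffeomorphic to a smooth complete intersection $X_t\subset\mathbb P^r$ of degree $q^{N-n}d$, and $i^*L$ corresponds to the hyperplane class.

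By the Lefschetz hyperplane theorem, the map
$$H_{2k}(X_t,\mathbb Z)\to H_{2k}(\mathbb P^r,\mathbb Z)$$
is surjective for $2k\le n$ and bijective for $2k<n$. By Poincaré duality, for $2k\le n$ there is a class
$$\alpha\in H^{2n-2k}(X,\mathbb Z)\quad\text{with}\quad\int_X\alpha\cdot i^*L^k=1. \tag{3.1.1}$$

The submanifold $X\subset Y_{\rm reg}$ is the transversal zero locus of a section of $\mathcal O_Y(qL)^{\oplus(N-n)}$. The Thom isomorphism therefore defines a Gysin map
$$i_!:H^{2n-2k}(X,\mathbb Z)\simeq H^{2N-2k}(Y,Y\setminus X;\mathbb Z)\to H^{2N-2k}(Y,\mathbb Z).$$
It satisfies the projection formula, and $i_!i^*\beta=(qL)^{N-n}\cdot\beta$ for rational classes $\beta$ on $Y$.

If $2k<n$, then $H^{2n-2k}(X,\mathbb Q)$ is one-dimensional, and (3.1.1) gives
$$\alpha=\frac{i^*L^{n-k}}{q^{N-n}d}$$
in rational cohomology. Hence $i_!\alpha=\frac1dL^{N-k}$, which proves (i).

In case (ii), the nonzero class $L^{N-k}$ spans $H^{2N-2k}(Y,\mathbb Q)$, so $i_!\alpha=\lambda L^{N-k}$ for some $\lambda\in\mathbb Q$. Multiplying by $L^k$ and using (3.1.1), we get $\lambda d=1$. $\square$

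**3.2. Proof of Theorem 1.3.** Suppose that the asserted bound fails. Thus $m\le n-1$ in (1.3.1), and $m\le n$ in (1.3.2). In both cases $m<N$.

Put $k=\lfloor m/2\rfloor$ and $l=\lceil m/2\rceil$. In the first case $n-1$ is even, so $2k,2l\le n-1$. In the second case $n$ is even, so $2k,2l\le n$. By Lemma 3.1 both $k$ and $l$ are admissible.

Proposition 5.2 now gives $\dim V=m+1\le N$, contrary to (2.1.1). The next example shows that (1.3.1) is sharp. $\square$

**3.3. Example** (cf. [Mo]). Let $1\le n<N$ and $c=N-n$. For general quadratic forms $q_1,\dots,q_c$ in $x_0,\dots,x_N$, put
$$\mathscr Y=\{q_1=ty_1,\ \dots,\ q_c=ty_c\}\subset\mathbb P(1^{N+1},2^c)\times\mathbb A^1_t.$$
For $t\ne0$ the fiber is $\mathbb P^N$. The central fiber is a normal cone with vertex $\mathbb P^{c-1}$ over the smooth $n$-fold $\{q_1=\dots=q_c=0\}\subset\mathbb P^N$, and it is smooth in codimension $n$. Here $V=\langle x_0,\dots,x_N\rangle$, so $m=n$. For $n=N$ the trivial family has $m=n$.

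## 4. Case $m=N$

In this section the general fiber is $\mathbb P^N$ or $Q^N$, so that $d\in\{1,2\}$ and $\dim V=N+d$.

**4.1. Lemma.** *If $m=N$, then $\varphi$ is an isomorphism onto $\mathbb P^N$ when $d=1$, and onto a quadric in $\mathbb P^{N+1}$ when $d=2$.*

*Proof.* If $d=1$, then $Z=\mathbb P^N$. If $d=2$, then $Z$ is a hypersurface in $\mathbb P^{N+1}$ other than a hyperplane. In both cases $\deg Z\ge d$. By Lemma 2.3,
$$d\le\deg\varphi\cdot\deg Z=H^N\le d.$$
Thus $\deg Z=d$ and $\varphi$ is birational. By the same lemma $\varphi$ is a finite morphism. Both $\mathbb P^N$ and an integral quadric are normal, so $\varphi$ is an isomorphism. $\square$

**4.2. Proof of Theorem 1.1.** By Lemma 2.5, each of (1.1.1)–(1.1.3) implies $b_{N+1}(Y)=1$. The variety $Y$ is smooth in the even codimension $n=N-1$, and $2N-n=N+1$. Therefore $m=N$ by (1.3.2), and Lemma 4.1 applies. This settles the case $d=1$.

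If $d=2$, then $Y$ is a quadric with at most isolated singularities. If it were singular, its vertex would be an ordinary double point. Every smoothing of such a point has Milnor number one, which contradicts Lemma 2.5. $\square$

The following example completes the proof of Corollary 1.2.

**4.3. Example.** Take $c=1$ in Example 3.3, for any $N\ge2$. Then $Y$ has exactly one singular point $P$, of the form $\{q_1=0\}/\pm1$. The Milnor fiber is $\{q_1=t\}/\pm1$, which is homotopy equivalent to $\mathbb{RP}^N$.

If $N$ is even, $M_P$ is rationally acyclic, so $\mu_P=0$ and $Y$ is a rational homology manifold. For $N=2$ this is $\mathbb P(1,1,4)$. If $N$ is odd, then $\mu_P=1$, so (1.1.1) cannot be weakened to $\sum\mu_P\le1$.

**4.4. Example.** Theorem 1.1 fails for non-isolated singularities. Replacing $q_1$ in Example 4.3 by $x_0x_2-x_1^2$ gives a degeneration of $\mathbb P^N$ to $\mathbb P(1,1,2^{N-2},4)$. This is a rational homology manifold for every $N$.

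**4.5. Example.** The condition $\mu_P=0$ does not force smoothness locally in odd dimension. Let $W_4\subset W_5\subset\operatorname{Gr}(2,5)$ be smooth linear sections of dimensions four and five. They have no odd cohomology, and both have $b_4=2$.

The affine cone over $W_4$ is an isolated terminal Gorenstein fivefold singularity. The cone over $W_5$ is the total space of a smoothing of it, with Milnor fiber $W_5\setminus W_4$. With rational coefficients,
$$H^5_c(W_5\setminus W_4)=\operatorname{coker}\bigl(H^4(W_5)\to H^4(W_4)\bigr)=0,$$
so this smoothing has Milnor number zero.

**4.6. Remark.** Let $N\ge4$ be even, and let $Y\not\simeq\mathbb P^N$ be a degeneration of $\mathbb P^N$ with isolated singularities and arbitrary Milnor numbers. By (1.3.1) and Lemma 4.1 we have $m=N-1$. So the ideal of relations among the limits of the coordinates is nonzero and principal, as in Example 4.3.

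## 5. Appendix

This section does not use a smoothing of $Y$.

**5.1. Assumption.** Let $Y$ be a normal projective variety of dimension $N$, let $L$ be an ample $\mathbb Q$-Cartier Weil divisor, and put $d=L^N$. Let $V\subset H^0(Y,\mathcal O(L))$ be a subspace of dimension at least two. The notation of 2.2, Lemma 2.3 and Definition 2.4 apply without change.

**5.2. Proposition.** *If $m=k+l$ with $k$ and $l$ admissible, then $\dim V=m+1$.*

We use the following form of the positivity of intersection products [Fu, Th. 12.1(a), Cor. 12.2(a), §14.1].

(5.2.1) *Let $E$ be a globally generated vector bundle of rank $e$ on a projective variety $M$, and let $\sigma$ be a section of $E$. Then $c_e(E)\cap[M]$ is represented by an effective cycle in which every irreducible component of $\{\sigma=0\}$ of codimension $e$ has positive coefficient.*

**5.3. Construction.** By the flattening theorem [RG, Th. 5.2.2], there is a blowup $Z'\to Z$ such that the proper transform $\Gamma'$ of $\Gamma$ is flat over $Z'$. Let $S\to Z'$ be a projective resolution, and put $W=\Gamma'\times_{Z'}S$.

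The projection $\pi:W\to S$ is flat with integral generic fiber. So $W$ is integral, and it is birational to $\Gamma$. Let $p:W\to Y$ be the induced birational morphism. We write $A=p^*L$ on $W$ as well, and let $h$ be the pull-back of $\mathcal O_Z(1)$ to $S$.

For $j\in\{k,l\}$ define a class of $j$-dimensional $\mathbb Q$-cycles on $S$ by
$$\gamma_j=\tfrac1d\,\pi_*\bigl(A^{N-j}\cap[W]\bigr).$$
By the projection formula and Lemma 2.3,
$$0\le h^j\cdot\gamma_j\le1. \tag{5.3.1}$$
Since $j$ is admissible, the homology class of $\gamma_j$ lies in the image of $H_{2j}(S,\mathbb Z)$. The variety $S$ is smooth of dimension $k+l$, and therefore
$$\gamma_k\cdot\gamma_l\in\mathbb Z. \tag{5.3.2}$$

For an $m$-dimensional subvariety $C\subset S\times S$, put $\langle C\rangle=C\cdot(\gamma_k\times\gamma_l)$.

**5.4. Claim.** *One has $\langle C\rangle\ge0$. If $C$ dominates both factors, then $\langle C\rangle>0$.*

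*Proof.* Since $\pi\times\pi$ is flat, the scheme $\Psi=(\pi\times\pi)^{-1}(C)$ has pure dimension $2N-m$, and its cycle is the pull-back of $[C]$. The projection formula [Fu, §8.1] gives
$$d^2\langle C\rangle=A_1^{N-k}\cdot A_2^{N-l}\cdot[\Psi],$$
where $A_1$ and $A_2$ are the pull-backs of $A$ from the two factors. They are nef, so each component of $\Psi$ contributes a non-negative number.

Suppose that $C$ dominates both factors. Let $W^\circ\subset W$ be a dense open set on which $p$ is an open immersion and $\pi$ is smooth. A general point $(s,s')\in C$ lies in $\pi(W^\circ)\times\pi(W^\circ)$. The tangent space of $C$ at this point is the graph of an isomorphism $\theta:T_sS\to T_{s'}S$.

Choose $w,w'\in W^\circ$ over $s,s'$. Then $\Psi$ is smooth at $(w,w')$, with tangent space
$$\{(\xi,\xi')\mid\theta\,d\pi(\xi)=d\pi(\xi')\}.$$
Since $d\pi$ is surjective and $k+l=m$, there are subspaces $U\subset T_wW$ and $U'\subset T_{w'}W$ of dimensions $k$ and $l$ such that
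$$\theta\,d\pi(U)\oplus d\pi(U')=T_{s'}S.$$
The tangent space of $\Psi$ then meets $U\times U'$ only in zero.

Let $qL$ be very ample. Choose $N-k$ members of $|qL|$ through $p(w)$ whose tangent spaces intersect in $U$. Choose $N-l$ members through $p(w')$ whose tangent spaces intersect in $U'$. Their equations define a section of the globally generated bundle
$$\mathcal O(qA_1)^{\oplus(N-k)}\oplus\mathcal O(qA_2)^{\oplus(N-l)}$$
of rank $2N-m$. Its restriction to $\Psi$ has an isolated zero at $(w,w')$. By (5.2.1), the component of $\Psi$ through this point contributes a positive number. $\square$

**5.5. Proof of Proposition 5.2.** Since $Z$ lies in no hyperplane, it suffices to show that $\deg Z=1$. Suppose that $\delta=\deg Z>1$.

Let $\rho:S\to\mathbb P^m$ be the composition of $S\to Z$ with a finite linear projection. It has degree $\delta$, and $\rho^*\mathcal O(1)=h$.

The diagonal of $\mathbb P^m\times\mathbb P^m$ is the zero scheme of a section of the globally generated bundle $\mathcal O(1)\boxtimes T_{\mathbb P^m}(-1)$. Let $E$ be the pull-back of this bundle to $S\times S$. With $h_1,h_2$ the pull-backs of $h$ from the two factors,
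$$c_m(E)=\sum_{i=0}^m h_1^i\,h_2^{m-i},$$
and the induced section of $E$ vanishes exactly on $S\times_{\mathbb P^m}S$.

Over a dense open subset of $\mathbb P^m$, this fiber product is finite étale of degree $\delta^2$, whereas the diagonal $\Delta\subset S\times S$ has degree $\delta$. Hence $\Delta$ is an irreducible component of the fiber product, and there is another $m$-dimensional component $\Phi$ dominating both factors.

By (5.2.1), the class $c_m(E)-[\Delta]-[\Phi]$ is represented by an effective cycle. Intersecting with $\gamma_k\times\gamma_l$ and using (5.3.1) and Claim 5.4, we obtain
$$1\ \ge\ (h^k\cdot\gamma_k)(h^l\cdot\gamma_l)\ \ge\ \langle\Delta\rangle+\langle\Phi\rangle\ >\ \langle\Delta\rangle\ >\ 0.$$
But $\langle\Delta\rangle=\gamma_k\cdot\gamma_l$ is an integer by (5.3.2). This is a contradiction. $\square$
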